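\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ur}{{\mathrm{ur}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Unramified Generalized Quaternion Extensions]
{Unramified Generalized Quaternion Extensions of Quadratic Number Fields}
\author{Claude}
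\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

R\'edei and Reichardt \cite{RR} discovered that the unramified cyclic
quartic extensions of a quadratic number field $k$ can be read off from
factorizations of its discriminant $d$. Existence criteria for the
quaternion group $H_8$ go back to Koch \cite{Koc}, and Kisilevsky
\cite{Kis} met generalized quaternion groups in the $2$-class field
towers of fields with $2$-class group of type $(2,2)$. Lemmermeyer
\cite[Thm.~1]{Lem} proved that $k$ has an unramified $H_8$-extension
\emph{normal over $\Q$} exactly when $d$ is a product of three coprime
discriminants $e_i\ne1$ such that every prime dividing $e_i$ splits in
$\Q(\sqrt{d/e_i}\,)$.

This theorem was extended by Klys \cite{Kly} and Alberts \cite{A2} to
other normal extensions of $\Q$ whose Galois group has nilpotency
class $2$. Following work of Alberts \cite{A1}, Alberts and Klys
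\cite{AK} deduced from it that almost all quadratic fields have an
unramified $H_8$-extension, and Klys \cite{Kly} obtained the same
conclusion for certain further groups of class $2$. These results do
not reach the groups $H_{16}, H_{32},\ldots$, whose class is at least $3$.

In this article we drop the assumption of normality, and we treat all
the groups
$$H_{4m}=\la x,y : x^{2m}=1,\ y^2=x^m,\ yxy^{-1}=x^{-1}\ra,\qquad m\ge1.$$
We show (Theorem \ref{T1}) that $k$ has an unramified $H_{4m}$-extension
if and only if there are a factorization $d=d_1d_2$ into coprime
discriminants $\ne1$ and characters $\psi_i$ of the narrow class groups
of $\Q(\sqrt{d_i}\,)$, whose orders have least common multiple $m$,
such that
\begin{equation}\label{E1}
\psi_1(\p)=\leg{d_2}{p}\ \text{ for all } p\mid d_1,\qquad
\psi_2(\p)=\leg{d_1}{p}\ \text{ for all } p\mid d_2;
\end{equation}
here $\p$ is the ramified prime ideal above $p$. We also count these
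extensions, and decide which of them are normal over $\Q$ and which are
totally real. The theorem of R\'edei and Reichardt is the case
$\psi_1=\psi_2=1$, and Lemmermeyer's is the case $m=2$, $\psi_2=1$.

We then prove (Theorem \ref{T3}) that \emph{for every $n\ge3$, almost all
real and almost all imaginary quadratic fields have an
$H_{2^n}$-extension unramified at all finite and infinite primes.}
The proof needs a supply of characters $\psi_1$ of large order. It comes
from Theorem \ref{T2}, by which a $2$-group generated by involutions is
an unramified Galois group over \emph{every} quadratic field with
sufficiently many ramified primes. The analogue of this last statement
for $H_8$ is false.

\section{Preliminaries}

Throughout, $k$ is a quadratic field whose discriminant $d$ has $t$
prime factors. As in \cite{Lem}, \emph{unramified} refers to the finite
primes only; we say \emph{everywhere unramified} if the infinite primes
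are included. A discriminant is $1$ or the discriminant of a quadratic
field, $(e/p)$ is the Kronecker symbol, and $\Cl^+$ denotes the narrow
class group. Its characters are identified with unramified Galois
characters by the Artin map. Homomorphisms defined on Galois groups are
understood to be continuous and to have finite image.

Let $k^\ur$ be the maximal unramified extension of $k$. Put
$\Gamma=\Gal(k^\ur/\Q)$, write $\Gamma_F=\Gal(k^\ur/F)$ for subfields
$F$, and let $\Pi=\Gamma_k$. We fix a complex conjugation
$\iota\in\Gamma$ and a prime of $k^\ur$ above each $p\mid d$. Its inertia
group is generated by an involution $\tau_p\notin\Pi$, and its
decomposition group $Z_p$ is abelian, topologically generated by $\tau_p$
and a Frobenius element $\phi_p\in\Pi$. The conjugates of $\tau_p$ will
be called the \emph{inertia elements} above $p$. By Minkowski's theorem
the inertia elements generate $\Gamma$ topologically.

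By genus theory, the homomorphisms $\Gamma\to\{\pm1\}$ are the characters
$\chi_e$ of the fields $\Q(\sqrt e\,)$, where $e$ is a product of some of
the prime discriminants of $d$. We have $\chi_e(\tau_p)=-1$ if and only
if $p\mid e$. The unramified quadratic extensions of $k$ are the fields
$\Q(\sqrt{d_1},\sqrt{d_2}\,)$, where $d=d_1d_2$ with coprime
discriminants $d_i\neq1$.

All our extensions will be produced by the following lemma. It is a
standard application of the local-global principle
(compare \cite[\S2.1]{Ser} and \cite{A2}).

\begin{lemma}\label{L1}
Let $E\to\overline E$ be a surjection of groups with kernel $\{\pm1\}$ of
order $2$, and let $\rho:\Gamma\to\overline E$ be a homomorphism. For each
$p\mid d$ let $e_p$ be a preimage of $\rho(\tau_p)$ which satisfies
$e_p^2=1$ and commutes with the preimages of $\rho(\phi_p)$. Then $\rho$
has a unique lift $\tilde\rho:\Gamma\to E$ with $\tilde\rho(\tau_p)=e_p$
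for all $p\mid d$.
\end{lemma}

\begin{proof}
View $\rho$ as a homomorphism on the absolute Galois group $G_\Q$, and let
$G_p\subset G_\Q$ be a decomposition group at $p$, compatible with our
choices. If $p\mid d$, then $\rho|_{G_p}$ factors through the Galois group
$\Z/2\times\widehat\Z$ of $k\,\Q_p^{\ur}/\Q_p$. We obtain a lift
$\rho_p:G_p\to E$ by sending the two generators to $e_p$ and to a preimage
of $\rho(\phi_p)$. If $p\nmid d$, let $\rho_p$ be an unramified lift.

The obstruction to lifting $\rho$ on $G_\Q$ lies in
$H^2(G_\Q,\pm1)=\operatorname{Br}(\Q)[2]$. It vanishes at all finite
primes, hence is trivial by the Hasse principle and the reciprocity law.
If $\rho'$ is a lift, then $\rho'|_{G_p}=\rho_p\varepsilon_p$ for
quadratic characters $\varepsilon_p$, almost all of them unramified.
A suitable product $\varepsilon$ of characters attached to prime
discriminants agrees with every $\varepsilon_p$ on inertia. Thus
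$\tilde\rho=\rho'\varepsilon$ agrees with every $\rho_p$ on inertia. It
therefore kills the inertia groups of $G_k$, factors through $\Gamma$, and
sends $\tau_p$ to $e_p$. Two such lifts differ by a quadratic character
of $\Gamma$ which is trivial on all $\tau_p$, so they coincide.
\end{proof}

\section{Construction of $H_{4m}$-Extensions}

Let $d=d_1d_2$ with coprime discriminants $d_i\ne1$, put
$k_i=\Q(\sqrt{d_i}\,)$, and let $\psi_i$ be a character of $\Cl^+(k_i)$ of
order $m_i$. We call $(d_1,d_2,\psi_1,\psi_2)$ an
\emph{$H_{4m}$-factorization} of $d$ if $\lcm(m_1,m_2)=m$ and (\ref{E1})
holds.

Let $\HH=\C\oplus\C j$ be Hamilton's quaternions, $U\subset\HH^\times$
the group of elements of norm $1$, and $C_n\subset\C^\times$ the group of
$n$-th roots of unity. We identify $H_{4m}$ with
$C_{2m}\cup C_{2m}j\subset U$. Our plan is to replace a homomorphism
$\Pi\to U$ by a four-dimensional representation of $\Gamma$. This is a
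form of the tensor induction associated with Asai \cite{Asa}.

\subsection*{Quaternions and Reflections}
Put $P=(U\times U)\rtimes\la\sigma\ra$, where the involution $\sigma$
exchanges the factors. It acts on the Euclidean space $\HH$ by
$(a,b)x=ax\bar b$ and $\sigma x=-\bar x$. The resulting map
$\pi:P\to O(\HH)$ is surjective with kernel $\{\pm(1,1)\}$, and
$U\times U$ is the preimage of $SO(\HH)$. The involutions outside
$U\times U$ are the elements
$$s_v=(v,\bar v)\sigma,\qquad v\in U.$$
The map $r_v=\pi(s_v):x\mapsto-v\bar xv$ is the reflection in the
hyperplane $v^\perp$. We call $\pm v$ its \emph{roots}; its two preimages
are $s_v$ and $s_{-v}$. Checking the cases $g=(a,b)$ and $g=\sigma$, one finds
\begin{equation}\label{E2}
gs_vg^{-1}=s_{\det(g)\,gv}\qquad(g\in P).
\end{equation}

\begin{prop}\label{P1}
Let $\rho:\Gamma\to O(\HH)$ be a homomorphism such that each
$\rho(\tau_p)$ is a reflection, with root $v_p$, say. Then $\rho$ lifts to
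$P$ if and only if, for each $p\mid d$, the group $Z_p$ acts on
$v_p^\perp$ with determinant $1$. In this case there are $2^t$ lifts, one
for each choice of the images $s_{\pm v_p}$ of the $\tau_p$.
\end{prop}

\begin{proof}
Let $g\in P$ map into $\rho(Z_p)$, and put $v=v_p$. Since $Z_p$ is
abelian, $gv=\pm v$, and so $\det(g)\,gv=\det(g|v^\perp)\,v$. By
(\ref{E2}), $g$ commutes with $s_{\pm v}$ if and only if
$\det(g|v^\perp)=1$. The condition is therefore necessary, and the rest
follows from Lemma \ref{L1}.
\end{proof}

A similar local condition for double covers of symmetric groups occurs
in K\"onig's work \cite{Koe}.

\subsection*{The Characters $\psi_1$ and $\psi_2$}
Fix $d=d_1d_2$ and put $F=k_1k_2$. Choose primes $p_i\mid d_i$ and write
$\theta_i=\tau_{p_i}$. Then $\Pi=\Gamma_F\cup\Gamma_F\theta_2\theta_1$.
Let $\cH$ be the set of homomorphisms $f:\Pi\to U$ with
$$f(\Gamma_F)\subset\C\qquad\text{and}\qquad f(\theta_2\theta_1)=j.$$
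The image of such an $f$ is one of the groups $H_{4m}$, so its kernel
fixes an unramified $H_{4m}$-extension $M/k$ which is cyclic over $F$.
Conversely, in $H_{4m}$ every element outside a cyclic subgroup of index
$2$ inverts this subgroup and has square $-1$. Hence each such $M$ comes
from exactly $\varphi(2m)$ elements of $\cH$, one for each isomorphism
$\Gal(M/F)\simeq C_{2m}$.

Given $f\in\cH$, put $f'(\gamma)=f(\theta_1\gamma\theta_1)$, and define a
homomorphism $\tilde f:\Gamma\to P$ by
$$\tilde f(\gamma)=(f(\gamma),f'(\gamma))\quad(\gamma\in\Pi),\qquad
\tilde f(\theta_1)=\sigma=s_1 .$$
For an inertia element $\tau$ above $p$ we get
\begin{equation}\label{E3}
\tilde f(\tau)=s_v,\qquad v=f(\tau\theta_1).
\end{equation}
In particular $\tilde f(\theta_2)=s_j$. The root $v$ lies in $V_1=\C$ if
$p\mid d_1$, and in $V_2=\C j$ if $p\mid d_2$. Consequently
$\rho=\pi\circ\tilde f$ is a direct sum $\rho_1\oplus\rho_2$ of
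representations on the planes $V_1$ and $V_2$, and it has the following
property:
\begin{enumerate}
\item[$(*)$] an inertia element above a prime $p\mid d_i$ acts on $V_i$ as
a reflection and trivially on the other plane; moreover
$\rho(\theta_1)=r_1$ and $\rho(\theta_2)=r_j$.
\end{enumerate}

Representations with $(*)$ correspond bijectively to pairs of characters
$\psi_i$ of $\Cl^+(k_i)$. In fact, $(*)$ gives $\det\rho_i=\chi_{d_i}$, so
$\Gamma_{k_i}$ acts on $V_i$ by rotations, that is, through left
multiplication by a character $\psi_i$. The inertia elements in
$\Gamma_{k_i}$ act trivially on $V_i$, so $\psi_i$ is unramified.
Conversely, the narrow Hilbert class field of $k_i$ is contained in
$k^\ur$, and $\theta_i$ acts on $\Cl^+(k_i)$ by inversion. Hence any
$\psi_i$ extends uniquely to $\rho_i:\Gamma\to O(V_i)$ with the prescribed
reflection as image of $\theta_i$, and $\rho_1\oplus\rho_2$ satisfies $(*)$.

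Next we translate the condition of Prop.~\ref{P1}. Let $p\mid d_1$. The
hyperplane fixed by $\tau_p$ is the sum of $V_2$ and a line in $V_1$. The
group $Z_p$ is generated by $\tau_p$ and the element
$\phi\in\{\phi_p,\phi_p\tau_p\}$ lying in $\Gamma_{k_1}$, which is a
Frobenius element for the prime $\p$ of $k_1$ above $p$. Now $\phi$ acts on
$V_1$ as the scalar $\psi_1(\p)$, which is $\pm1$ since $\p^2=(p)$. It acts
on $V_2$ with determinant $(d_2/p)$. So its determinant on the hyperplane is
$\psi_1(\p)(d_2/p)$. The primes dividing $d_2$ behave symmetrically.
Therefore \emph{$\rho$ lifts to $P$ if and only if \textup{(\ref{E1})} holds.}

Suppose that it does. Then exactly $2^{t-2}$ lifts send $\theta_1$ to $s_1$
and $\theta_2$ to $s_j$. Since $\det\rho=\chi_d$, such a lift maps $\Pi$
into $U\times U$. It thus equals $\tilde f$, where $f$ is its first
component on $\Pi$. The group $\Pi$ is topologically generated by the
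products $\tau\theta_1$, with $\tau$ an inertia element. By (\ref{E3}),
$f(\tau\theta_1)$ lies in $\C$ if $\tau\theta_1\in\Gamma_F$, and in $\C j$
otherwise. It follows that $f\in\cH$.

We have shown that each $f\in\cH$ gives a pair $(\psi_1,\psi_2)$ satisfying
(\ref{E1}), and that each such pair comes from exactly $2^{t-2}$ elements
$f\in\cH$.

\subsection*{Determination of the Galois Group}
The group $\rho_i(\Gamma)$ is dihedral of order $2m_i$, with $m_i$
reflections. The images of the inertia elements above the primes dividing
$d_i$ form a generating set of reflections which is stable under
conjugation. This set contains all the reflections: for odd $m_i$ these are
conjugate, and for even $m_i$ they form two classes, neither of which
generates the group.

For $\zeta\in\C\cap U$, the maps $r_\zeta r_1$ on $V_1$ and
$r_{\zeta j}r_j$ on $V_2$ are left multiplication by $\zeta^2$. Thus the
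roots of all these reflections form the set
$$R=C_{2m_1}\cup C_{2m_2}j .$$
By (\ref{E3}), the generators $f(\tau\theta_1)$ of $f(\Pi)$ lie in $R$ and
exhaust it up to sign. Since $-1=j^2\in f(\Pi)$, we conclude that
$f(\Pi)=\la R\ra=H_{4m}$ with $m=\lcm(m_1,m_2)$.

\subsection*{Normality over $\Q$}
The field $M$ is normal over $\Q$ if and only if $f$ and $f'$ have the same
kernel, that is, if $f'=A\circ f$ for an automorphism $A$ of $H_{4m}$. Now
$f'(\tau\theta_1)=f(\tau\theta_1)^{-1}$, and $A$ fixes $-1$. So the
requirement is that $A$ invert every element of $R$. Equivalently,
$A(j)=-j$, and $A$ inverts $C_{2m_1}$ and fixes $C_{2m_2}$ elementwise. By
the Chinese remainder theorem such an $A$ exists if and only if
$\gcd(2m_1,2m_2)=2$. Altogether we have proved

\begin{theorem}\label{T1}
For a quadratic field $k$ with discriminant $d$ and an integer $m\ge1$, the
following are equivalent:
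\begin{enumerate}
\item $k$ has an unramified extension with Galois group $H_{4m}$;
\item $d$ has an $H_{4m}$-factorization.
\end{enumerate}
If $N$ pairs $(\psi_1,\psi_2)$ complete a given $d=d_1d_2$ to an
$H_{4m}$-factorization, then exactly $2^{t-2}N/\varphi(2m)$ unramified
$H_{4m}$-extensions of $k$ are cyclic over $\Q(\sqrt{d_1},\sqrt{d_2}\,)$.
The extensions belonging to $(\psi_1,\psi_2)$ are normal over $\Q$ if and
only if the orders of $\psi_1$ and $\psi_2$ are coprime.
\end{theorem}

For $m=2$ the class groups can be eliminated from the statement.

\begin{cor}\label{C1}
The field $k$ has an unramified $H_8$-extension if and only if
$d=e_1e_2e_3e_4$ with coprime discriminants $e_i$, at most one of them equal
to $1$, such that
$$\leg{d/e_i}{p}=+1\qquad\text{for all } i \text{ and all } p\mid e_i.$$
Each such unordered factorization accounts for $2^{t-3}$ extensions. They
are normal over $\Q$ if and only if one of the $e_i$ is $1$.
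\end{cor}

\begin{proof}
The characters $\psi_1$ of order at most $2$ correspond to unordered
factorizations $d_1=e_1e_2$, with $\psi_1(\p)=(e_2/p)$ for $p\mid e_1$ and
$\psi_1(\p)=(e_1/p)$ for $p\mid e_2$. The same holds for $\psi_2$ and
$d_2=e_3e_4$, so (\ref{E1}) becomes the stated condition. The three ways of
pairing the $e_i$ correspond to the three quadratic subextensions of $M/k$,
and $M$ is cyclic over each of these.
\end{proof}

\begin{rem}
For $m=2$ the group $\tilde f(\Gamma)$ has class $2$ and order at most $32$.
Once this is known, Cor.~\ref{C1} can also be extracted from the counting
formula in \cite{Kly}.
\end{rem}

Table 1 gives some examples. In each row $\Cl^+(k_1)$ is cyclic of order
$m_1$ and $\psi_1$ is faithful. The field with
$d=924=(-3)(-4)(-7)(-11)$ has two unramified $H_8$-extensions. It has none
that is normal over $\Q$, because at most one of Lemmermeyer's three factors
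can be negative \cite[\S2]{Lem}. So normality is a real restriction even for
$H_8$.

\begin{table}[ht]
\caption{}
\begin{center}
\begin{tabular}{|r|r|r|r|r|c|c|}\hline
$d$ & $d_1$ & $d_2$ & $m_1$ & $m_2$ & $\Gal(M/k)$ & $M/\Q$ normal\\ \hline
$-120$   & $-15$  & $8$   & $2$  & $1$ & $H_8$    & yes\\
$924$    & $12$   & $77$  & $2$  & $2$ & $H_8$    & no\\
$-184$   & $-23$  & $8$   & $3$  & $1$ & $H_{12}$ & yes\\
$-195$   & $-39$  & $5$   & $4$  & $1$ & $H_{16}$ & yes\\
$-24531$ & $-39$  & $629$ & $4$  & $2$ & $H_{16}$ & no\\
$-555$   & $-111$ & $5$   & $8$  & $1$ & $H_{32}$ & yes\\
$-3256$  & $-407$ & $8$   & $16$ & $1$ & $H_{64}$ & yes\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Ramification at $\infty$}

Let $d>0$, and fix an $H_{4m}$-factorization of $d$. Since $-1$ is the only
involution in $U$, we have $\tilde f(\iota)=(\pm1,\pm1)$, so $\rho(\iota)$ is
a scalar $\pm1$. It follows that $d_1,d_2>0$ and
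$\psi_1(\iota)=\psi_2(\iota)=\rho(\iota)$. We call the factorization
\emph{even} if this sign is $+1$. This means that $\psi_1$ (or, equivalently,
$\psi_2$) is trivial on all principal ideals. The field $M$ is totally real
if and only if $\tilde f(\iota)=(1,1)$.

When $d$ is a sum of two squares we need more notation. Put $k_0=k$, and let
$D_1$, $D_2$ and $D_0=D_1D_2$ be the squarefree kernels of $d_1$, $d_2$ and
$d$. For $\nu=1,2$ write $D_\nu=u_\nu^2+v_\nu^2$ with $u_\nu$ odd. Put
$\alpha_\nu=u_\nu+v_\nu\sqrt{-1}$ and
$\alpha_0=\alpha_1\alpha_2=u_0+v_0\sqrt{-1}$; then $u_0$ is odd as well. There
are ideals $\fa_\nu$ of $k_\nu$ with
$$\fa_\nu^2=(2u_\nu+2\sqrt{D_\nu}\,)\qquad(\nu=0,1,2).$$
Indeed, for odd $D_\nu$ the integer $(u_\nu+\sqrt{D_\nu}\,)/2$ is prime to its
conjugate, and its norm is minus a square. For even $D_\nu$ the same is true
of $u_\nu+\sqrt{D_\nu}$, and $(2)$ is the square of an ideal. Finally let
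$\epsilon$ be the character of $\Cl^+(k)$ belonging to $F/k$.

The next result extends \cite[\S3]{Lem}, where normal $H_8$-extensions are
treated by means of quartic residue symbols.

\begin{prop}\label{P2}
Let $d>0$, and consider the $2^{t-2}$ homomorphisms $f$ belonging to an
$H_{4m}$-factorization of $d$.
\begin{enumerate}
\item If the factorization is not even, none of them gives a totally real field.
\item If it is even and $d$ is not a sum of two squares, exactly half of them do.
\item If it is even and $d$ is a sum of two squares, then all or none of them
do, according as $\psi_1(\fa_1)\psi_2(\fa_2)\epsilon(\fa_0)$ is $+1$ or $-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is clear from the above. In the even case $\tilde f(\iota)=\pm(1,1)$
is central in $P$. The lifts in question are the twists of one of them by the
$\chi_e$ with $e$ prime to $p_1p_2$. In case (2), some $d_i$ contains a
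negative prime discriminant, and then it contains two since $d_i>0$. So half
of these $e$ are negative. As $\chi_e(\iota)$ is the sign of $e$, this proves (2).

For (3) put $\xi_\nu=\alpha_\nu+\sqrt{D_\nu}$, where
$\sqrt{D_0}=\sqrt{D_1}\sqrt{D_2}$, and let $\eta=\xi_1\xi_2/\xi_0$. We have
$$\bar\xi_\nu=\xi_\nu\sqrt{D_\nu}/\alpha_\nu,\qquad
\xi_\nu^2=\alpha_\nu(2u_\nu+2\sqrt{D_\nu}\,).$$
The first identity shows that $\eta\in F$, and the second that
$(\eta)=\fa_1\fa_2\fa_0^{-1}\OO_F$. Moreover
$$N_{F/k}\,\eta=\frac{(\alpha_1^2-D_1)(\alpha_2^2-D_2)}{\xi_0^2}
=\frac{-2v_1v_2}{u_0+\sqrt{D_0}},\qquad
N_{F/\Q}\,\eta=-\frac{4v_1^2v_2^2}{v_0^2}<0 .$$
Thus $\eta$ is negative at an odd number of real places of $F$. The character
$\chi=f|_{\Gamma_F}$ of $\Cl^+(F)$ has the value $f(\iota)$ on every complex
conjugation. Hence $\chi((\eta))=f(\iota)$.

It remains to identify the characters $\fa\mapsto\chi(\fa\OO_F)$ of the three
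fields $k_\nu$. By class field theory they are obtained by composing $\chi$
with the transfer. If $\Gamma_{k_\nu}=\Gamma_F\cup\Gamma_F\theta$, the transfer
sends $\gamma\in\Gamma_F$ to $\gamma\theta\gamma\theta^{-1}$ and $\theta$ to
$\theta^2$. Put $\chi'=f'|_{\Gamma_F}$, and recall that $f(\theta_2\theta_1)=j$.
Taking $\theta=\theta_2$, $\theta_1$, $\theta_2\theta_1$ for $k_1$, $k_2$, $k_0$,
we get the characters which equal $\chi/\chi'$, $\chi\chi'$, $1$ on $\Gamma_F$ and
have the values $1$, $1$, $-1$ at $\theta$. On the other hand, $(\chi,\chi')$ acts
on $\C$ by $\chi/\chi'$ and on $\C j$ by $\chi\chi'$. The three characters are
therefore $\psi_1$, $\psi_2$ and $\epsilon$, and
$f(\iota)=\psi_1(\fa_1)\psi_2(\fa_2)\epsilon(\fa_0)$.
\end{proof}

Theorem \ref{T1} and Prop.~\ref{P2} together give a necessary and sufficient
condition for the existence of an everywhere unramified $H_{4m}$-extension of
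any quadratic field.

\section{Unramified Dihedral Extensions}

To apply Theorem \ref{T1} we need class groups with characters of large order,
that is, dihedral extensions of $\Q$. The argument works for any $2$-group
generated by involutions. Its first step is in substance Koch's presentation by
generators and relations \cite{Ko2}, and the coefficients $\lambda_p(I)$ below
are of the kind Morishita \cite{Mor} used to define arithmetic Milnor
invariants. Killing obstructions by merging many generators is an idea of
Shafarevich (see \cite[IX.6]{NSW}); here we achieve it through Ramsey's theorem.

\begin{theorem}\label{T2}
Let $G$ be a $2$-group of order $h$ generated by involutions $g_1,\ldots,g_r$.
There is a number $t_0$, depending only on $h$ and $r$, with the following
property. For every quadratic field $k$ with $t\ge t_0$ there is a homomorphism
$\Gamma\to G$ which kills $\iota$, maps $h$ of the $\tau_p$ to $g_a$ for each
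$a=1,\ldots,r$, and kills the remaining $\tau_p$. In particular, every such $k$
has an everywhere unramified $G$-extension which is normal over $\Q$.
\end{theorem}

\begin{proof}
The maximal pro-$2$ quotient of $\Gamma$ is generated by the conjugates of the
$\tau_p$, hence by the $\tau_p$ themselves. So the homomorphisms from $\Gamma$
to $2$-groups of order at most $h$ all factor through one finite quotient
$\overline\Gamma$ generated by the $\tau_p$. Choose words $y_p$ (for $p\mid d$)
and $y_\infty$ in letters $x_q$ ($q\mid d$) which represent $\phi_p$ and $\iota$
in $\overline\Gamma$ when $x_q=\tau_q$. No inverses are needed in these words.

Let $E$ be a $2$-group of order at most $h$, and let $e=(e_q)$ be elements of $E$
with $e_q^2=1$ such that $e_p$ commutes with $y_p(e)$ for every $p\mid d$. We
claim that $\tau_q\mapsto e_q$ extends to a homomorphism $\Gamma\to E$. This is
clear for $E=1$. Otherwise let $Z\subset E$ be central of order $2$. By induction
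there is such a homomorphism to $E/Z$. It sends $\phi_p$ to $y_p(e)Z$, so Lemma
\ref{L1} provides the required lift.

Now substitute $x_q=1+X_q$, and expand in the free $\F_2$-algebra on the $X_q$:
$$y_p=\sum_I\lambda_p(I)\,X_{q_1}\cdots X_{q_\ell},\qquad I=(q_1,\ldots,q_\ell).$$
The augmentation ideal of $\F_2[G]$ is nilpotent of dimension $h-1$, so its
$h$-th power is zero. For any elements $e_q\in G$ we therefore have
\begin{equation}\label{E4}
y_p(e)=\sum_{\ell<h}\ \sum_{I=(q_1,\ldots,q_\ell)}
\lambda_p(I)\,(e_{q_1}-1)\cdots(e_{q_\ell}-1)\qquad\text{in }\F_2[G].
\end{equation}

Colour each set $T$ of at most $h$ prime divisors of $d$ by the table of values
$\lambda_p(I)$. Here $p\in T\cup\{\infty\}$, the sequence $I$ has length less than
$h$ and entries in $T$, and the primes are named by their positions in $T$. The
number of colours is bounded in terms of $h$. By Ramsey's theorem, applied in
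turn to subsets of size $1,\ldots,h$, there is a $t_0>rh$ such that for $t\ge t_0$
we can find a set $B$ of $rh$ prime divisors of $d$ in which subsets of the same
size $\le h$ have the same colour. Within $B$, the coefficients $\lambda_p(I)$ in
(\ref{E4}) then depend only on the order type of $(p,I)$, and the
$\lambda_\infty(I)$ only on that of $I$.

Cut $B$ into consecutive blocks $B_1,\ldots,B_r$ of size $h$. Put $e_q=g_a$ for
$q\in B_a$, and $e_q=1$ for $q\notin B$. Only sequences with entries in $B$
contribute to (\ref{E4}). Let $p\in B_a$, and let $I$ be a sequence with an entry
outside $B_a$. Let $B_b$ be the first block other than $B_a$ which $I$ meets, and
suppose that $I$ involves exactly $n$ of its elements; then $0<n<h$. We may replace
these by any other $n$ elements of $B_b$, preserving their order. This changes
neither $\lambda_p(I)$ nor the product in (\ref{E4}). Such terms thus fall into
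classes of $\binom hn$ equal terms, and $\binom hn$ is even because $h$ is a power
of $2$.

Hence $y_p(e)$ is a polynomial in $g_a$ and commutes with $e_p=g_a$. For
$p\notin B$ there is nothing to check. The same cancellation leaves only the
constant term of $y_\infty(e)$, so $y_\infty(e)=1$. Our claim now gives the desired
homomorphism.

Since $t>rh$, its kernel contains some $\tau_p\notin\Pi$, so it maps $\Pi$ onto $G$.
The compositum of $k$ with the totally real field fixed by the kernel is the
extension we want.
\end{proof}

\begin{cor}\label{C2}
Let $m$ be a power of $2$. There is a number $t_1$ such that any $t_1$ primes
$\equiv1\bmod8$ include $8m$ primes whose product $a$ has the property that
$\Cl^+(\Q(\sqrt a\,))$ has a character of order $2m$.
\end{cor}

\begin{proof}
Apply Theorem \ref{T2} to the dihedral group of order $4m$, generated by two
reflections, with $d$ the product of the given primes. We get a dihedral extension
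of $\Q$ in which exactly $8m$ primes ramify, all with inertia groups generated by
reflections. If $a$ is their product, the extension is cyclic of degree $2m$ and
unramified over $\Q(\sqrt a\,)$.
\end{proof}

\begin{rem}\label{R2}
No such $t_0$ exists for $H_8$. Choose primes $q_1,\ldots,q_t\equiv1\bmod4$ with
$(q_1/q_i)=-1$ for $i>1$ and $(q_i/q_j)=+1$ for $1<i<j$, and put $d=q_1\cdots q_t$.
The conditions of Cor.~\ref{C1} force every $q_i$ into the same factor as $q_1$. So
$\Q(\sqrt d\,)$ has no unramified $H_8$-extension.
\end{rem}

\section{The Density of Fields with $H_{2^n}$-Extensions}

In this section $m\ge2$ is a fixed power of $2$. An integer $a$ is called \emph{good}
if it is a product of $8m$ distinct primes $\equiv1\bmod8$ and
$\Cl^+(\Q(\sqrt a\,))$ has a character of order $2m$. We will see that one of
Lemmermeyer's factorizations yields an $H_{4m}$-extension as soon as one of its
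three factors is good.

\begin{lemma}\label{L2}
Let $d=abc$ be divisible by a prime $\equiv3\bmod4$, where $a$ is good and
$c\equiv1\bmod8$ is positive. For odd $p\mid d$ put $\beta_p=(bc/p)$, $(ac/p)$ or
$(ab/p)$ according as $p$ divides $a$, $b$ or $c$. Then $\prod_p\beta_p=1$. If all
$\beta_p$ equal $1$, then $k$ has an everywhere unramified $H_{4m}$-extension.
\end{lemma}

\begin{proof}
Write $b=\kappa b_0$ with $\kappa\in\{\pm1,\pm4,\pm8\}$ and $b_0$ odd and positive.
Since $a\equiv c\equiv1\bmod8$, quadratic reciprocity gives
$$\prod_p\beta_p=\leg ca\leg ac\leg{\kappa}{ac}\leg{b_0}{ac}\leg{ac}{b_0}=1.$$

Suppose that all $\beta_p=1$. Put $d_1=a$ and $d_2=bc$. Let $\psi_1$ be the square of
a character of order $2m$, and let $\psi_2$ be the genus character attached to
$d_2=b\cdot c$. Then $\psi_1$ has order $m$ and is trivial on classes of order $2$, so
$\psi_1(\p)=1=(d_2/p)$ for $p\mid a$. For $p\mid c$ we have $\psi_2(\p)=(b/p)=(a/p)$.
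For $p\mid b$ we have $\psi_2(\p)=(c/p)=(a/p)$, and this includes $p=2$. Thus we have an
$H_{4m}$-factorization. If $d>0$ it is even, because the narrow class of a principal
ideal has order at most $2$. Now apply Theorem \ref{T1} and Prop.~\ref{P2}(2).
\end{proof}

We will show that different good divisors $a$ of $d$ give asymptotically uncorrelated
chances of satisfying these conditions. The treatment of the character sums follows
Heath-Brown \cite{HB} and Fouvry and Kl\"uners \cite{FK}; this method also underlies
\cite{AK,Kly}.

\subsection*{A Character Sum}
Let $\omega(n)$ be the number of prime factors of $n$. We use three known estimates.
In each of them the sums run over squarefree positive integers.
\begin{enumerate}
\item[(A)] \cite[Thm.~01]{HT} If $g$ is multiplicative with $0\le g(p)\le4$, then
$$\sum_{n\le X}g(n)\ll\frac{X}{\log X}\exp\Big(\sum_{p\le X}\frac{g(p)}p\Big).$$
\item[(B)] \cite[Thm.~1.2]{Wil} If $X,Z\ge2$ and $|A_n|,|B_{n'}|\le1$, then
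$$\sum_{\substack{n,n'>Z\text{ odd}\\ nn'\le X}}A_nB_{n'}\leg n{n'}\ll XZ^{-1/4}\log X .$$
\item[(C)] \cite[Lemma~6]{HB} For each $K$ there is a $c_K>0$ such that, for all
squarefree $r$ and all nonprincipal characters $\chi$ of modulus at most $(\log X)^K$,
$$\sum_{n\le X,\ (n,r)=1}4^{-\omega(n)}\chi(n)\ll_K2^{\omega(r)}X\exp(-c_K\sqrt{\log X}\,).$$
\end{enumerate}

Fix an even squarefree number $Q$ and a graph on a set $V$ of at most $16$ vertices,
without loops and with arbitrarily oriented edges. For each $u\in V$ fix an odd positive
divisor $\ell_u$ of $Q$ and an odd residue class modulo $8$. Put
$$T(X)=\sum_{(n_u)}\ \prod_{u\in V}4^{-\omega(n_u)}\leg{n_u}{\ell_u}
\prod_{\text{edges }uv}\leg{n_u}{n_v},$$
where the $n_u>1$ run through the prescribed classes, and their product is squarefree,
prime to $Q$ and at most $X$. Call $u$ \emph{isolated} if $\ell_u=1$ and $u$ lies on no
edge.

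\begin{lemma}\label{L3}
If at most three vertices are isolated, then $T(X)=o(X)$.
\end{lemma}

\begin{proof}
Put $Y=\exp((\log X)^{1/20})$ and $Z=(\log X)^{64}$. Consider first the terms in which
$n_u\le Y$ for all non-isolated $u$. Their absolute values add up to at most
$\sum_{n\le X}g(n)$, where $g(p)=4$ for $p\le Y$ and $g(p)=3/4$ for $p>Y$. By (A) this is
$$\ll X(\log X)^{-1/4}(\log Y)^4=X(\log X)^{-1/20}.$$

Order $V$, and sort the other terms according to the first non-isolated $u$ with $n_u>Y$,
and then according to the first neighbour $v$ of $u$ with $n_v>Z$, if there is one. This
merely restricts each variable to an interval.

If there is such a $v$, fix all variables except $n_u$ and $n_v$, and let $r$ be their
product. The remaining sum has the form in (B), since the Jacobi symbol enforces
$(n_u,n_v)=1$. It is therefore $\ll(X/r)(\log X)^{-15}$. Summing over the at most $14$
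fixed variables gives $O(X/\log X)$.

If there is no such $v$, fix all variables except $n_u$, again with product $r$. By
reciprocity, the symbols involving $n_u$ multiply to $(n_u/\ell)$ up to a constant sign.
Here $\ell$ is the product of $\ell_u$ and the $n_v$ for the neighbours $v$ of $u$. It is
odd and squarefree, and $1<\ell\le QZ^{15}$, so it is bounded by a fixed power of $\log Y$.
Detect the class of $n_u$ by characters modulo $8$. All the resulting characters are
nonprincipal, so (C) bounds the sum over $Y<n_u\le X/r$ by
$O(2^{\omega(r)}(X/r)\exp(-c_K\sqrt{\log Y}\,))$ for a fixed $K$. Summing over the other
variables costs a factor $O((\log X)^{30})$, and the result is $o(X)$.
\end{proof}

\subsection*{Counting Factorizations}
Fix numbers $L\ge1$ and $z\ge2$, and let $Q$ be the product of the primes up to $z$. Every
discriminant can be written uniquely as $d=\kappa sn$, where $\kappa\in\{\pm1,\pm4,\pm8\}$,
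$s$ is an odd positive divisor of $Q$, and $n>0$ is squarefree and prime to $Q$. The pair
$(\kappa,s)$ divides the discriminants into finitely many families $\cF$. Within a family,
$n$ is subject only to a further condition modulo $4$. Let $\cF(X)$ be the set of $d\in\cF$
with $|d|\le X$.

Call $\cF$ \emph{rich} if $s$ has a prime factor $\equiv3\bmod8$, a prime factor
$\equiv5\bmod8$, and at least $Lt_1$ prime factors $\equiv1\bmod8$. Fix a rich family. By
Cor.~\ref{C2}, $s$ has pairwise coprime good divisors $a_1,\ldots,a_L$.

For $d\in\cF$, let $S$ be the set of odd primes dividing $d$, and put $w=|S|$. For
$a\in\{a_1,\ldots,a_L\}$, let $N_a(d)$ be the number of positive divisors $c\equiv1\bmod8$
of $d/a$ such that, with $b=d/(ac)$, all the $\beta_p$ in Lemma \ref{L2} equal $1$. Then
$$N_a(d)=2^{-w}\sum_c\ \sum_{y\in\F_2^S}\ \prod_{p\in S}\beta_p^{y_p},$$
where $c$ now runs over all positive divisors $\equiv1\bmod8$ of $d/a$. There are
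$2^{w-8m-2}$ of these, because $3$ and $5$ generate $(\Z/8)^\times$. As $\prod\beta_p=1$, the
two constant vectors $y$ together contribute $\delta=2^{-8m-1}$. Thus
$$R_a(d)=N_a(d)-\delta$$
is the contribution of the nonconstant $y$.

\begin{prop}\label{P3}
Let $a,a'\in\{a_1,\ldots,a_L\}$. If $a\ne a'$, then
$\sum_{d\in\cF(X)}R_a(d)R_{a'}(d)=o(X)$. Moreover
$\sum_{d\in\cF(X)}R_a(d)^2\le\binom{16}4|\cF(X)|+o(X)$.
\end{prop}

\begin{proof}
Encode $c$ by putting $x_p=0$, $1$ or $*$ according as $p\in S$ divides $b$, $c$ or $a$. With
$[\,\cdot\,]$ denoting the truth value,
$$\beta_p=\leg\kappa p^{[x_p\ne0]}\prod_{q\in S,\ x_q\ne x_p}\leg qp .$$
A term of $R_a(d)R_{a'}(d)$ has absolute value $4^{-w}$, and is specified by giving each
$p\in S$ a \emph{label} $(x_p,y_p,x_p',y_p')$. The primes dividing $n$ have labels in
$\F_2^4$. Call the labels of $p$ and $q$ \emph{linked} if
$$(y_p+y_q)[x_p\ne x_q]+(y_p'+y_q')[x_p'\ne x_q']=1\quad\text{in }\F_2 .$$
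This means that exactly one of $(p/q)$ and $(q/p)$ occurs in the term to an odd power.

Let $V\subseteq\F_2^4$ be the set of labels of the primes dividing $n$, and let $n_u$ be the
product of those with label $u$. The \emph{pattern} of a term consists of the labels of the
primes dividing $s$, the set $V$, and the classes of the $n_u$ modulo $8$. There are finitely
many patterns. The pattern alone decides whether $\kappa sn$ is a discriminant, whether
$c\equiv c'\equiv1\bmod8$, and whether $y$ and $y'$ are nonconstant. Join linked elements of
$V$ by an edge, and let $\ell_u$ be the product of the primes dividing $s$ whose labels are
linked to $u$. By reciprocity, the terms with a given admissible pattern add up to
$\pm4^{-\omega(s)}T(X/|\kappa s|)$.

By Lemma \ref{L3} it suffices to consider patterns in which some four-element set
$V_0\subseteq V$ consists of labels not linked to the label of any $p\in S$. Two elements
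$u,v\in\F_2^4$ are linked if and only if the nondegenerate quadratic form $xy+x'y'$ is $1$ at
$u+v$. The differences of pairwise unlinked elements therefore span a totally singular
subspace, and such a subspace has dimension at most $2$. Hence $V_0$ is a coset of a plane
$H$, and every element of $\F_2^4$ linked to no member of $V_0$ lies in $V_0$.

Let $a=a'$. There are at most $\binom{16}4$ choices for $V_0$. Each $p\in S$ not dividing $a$
has one of the four labels in $V_0$, and each $p\mid a$ has one of the four labels
$(*,y,*,y')$. For each $d$ there remain at most $\binom{16}44^w$ terms, which proves the
second assertion.

Now let $a\ne a'$, and take a prime $q\mid a$. Then $x_q=*$ and $x_q'\in\F_2$, so
\begin{equation}\label{E5}
y+y_q=(x'+x_q')(y'+y_q')\qquad\text{for all }(x,y,x',y')\in V_0 .
\end{equation}
If $(x',y')$ took four different values on $V_0$, the right side would be $1$ at exactly one
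point of $V_0$. This is impossible for the affine function on the left. So two points of $V_0$
agree in $x'$ and $y'$, and by (\ref{E5}) also in $y$. Hence $(1,0,0,0)\in H$. A prime dividing
$a'$ shows in the same way that $(0,0,1,0)\in H$. Thus
$V_0=\{(x,y_0,x',y_0'):x,x'\in\F_2\}$ for certain $y_0,y_0'$. For every $p\in S$ we get
$$(y_0+y_p)[x\ne x_p]+(y_0'+y_p')[x'\ne x_p']=0\qquad\text{for all }x,x'\in\F_2 .$$
At least one of $x_p,x_p'$ lies in $\F_2$. If $x_p'$ does, varying $x'$ gives $y_p'=y_0'$, and
then taking $x\ne x_p$ gives $y_p=y_0$. The other case is symmetric. So $y$ and $y'$ are
constant, which was excluded. No such pattern occurs, and the first assertion follows.
\end{proof}

\begin{theorem}\label{T3}
Let $n\ge3$, and order quadratic fields by the absolute value of the discriminant. Those which
have an everywhere unramified extension with Galois group $H_{2^n}$ have density $1$, both among
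the real and among the imaginary quadratic fields.
\end{theorem}

\begin{proof}
Take $m=2^{n-2}$, and call $d$ exceptional if $k$ has no such extension. In a rich family,
Prop.~\ref{P3} gives
$$\sum_{d\in\cF(X)}\Big(\sum_{i=1}^LR_{a_i}(d)\Big)^2\le\binom{16}4L\,|\cF(X)|+o(X).$$
For exceptional $d$ all the $N_{a_i}(d)$ vanish by Lemma \ref{L2}, so the inner sum equals
$-L\delta$. Summing over the finitely many rich families, we see that the exceptional
discriminants lying in them have upper density at most $\binom{16}4/(L\delta^2)$ among all
discriminants.

Divisibility of $d$ by finitely many distinct odd primes $p$ gives asymptotically independent
events of probability $1/(p+1)$, and $\sum1/p$ diverges in each odd class modulo $8$. For fixed
$L$, the density of the discriminants outside the rich families thus tends to $0$ as
$z\to\infty$. Since $\delta$ does not depend on $L$ or $z$, letting first $z$ and then $L$ tend
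to infinity shows that the exceptional discriminants have density $0$. Real and imaginary fields
each have density $1/2$, so the theorem follows.
\end{proof}

By Remark \ref{R2}, at least for $n=3$ there are exceptional discriminants with arbitrarily many
prime factors. The extensions supplied by Lemma \ref{L2} are not normal over $\Q$ unless $b=1$ or
$c=1$, so the proof relies on the non-normal part of Theorem \ref{T1}. We have not decided
whether, for $n\ge4$, almost all quadratic fields also have an unramified $H_{2^n}$-extension that
is normal over $\Q$.

\begin{thebibliography}{99}

\bibitem{A1} B. Alberts, \emph{Cohen-Lenstra moments for some nonabelian groups},
arXiv:1606.07867.

\bibitem{A2} B. Alberts, \emph{Classifying unramified metabelian extensions using Lemmermeyer
factorizations}, arXiv:1710.00900.

\bibitem{AK} B. Alberts, J. Klys, \emph{The distribution of $H_8$-extensions of quadratic
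fields}, arXiv:1611.05595.

\bibitem{Asa} T. Asai, \emph{On certain Dirichlet series associated with Hilbert modular forms
and Rankin's method}, Math. Ann. \textbf{226} (1977), 81--94.

\bibitem{FK} \'E. Fouvry, J. Kl\"uners, \emph{On the $4$-rank of class groups of quadratic number
fields}, Invent. Math. \textbf{167} (2007), 455--513.

\bibitem{HT} R. R. Hall, G. Tenenbaum, \emph{Divisors}, Cambridge Univ. Press, 1988.

\bibitem{HB} D. R. Heath-Brown, \emph{The size of Selmer groups for the congruent number
problem}, Invent. Math. \textbf{111} (1993), 171--195.

\bibitem{Kis} H. Kisilevsky, \emph{Number fields with class number congruent to $4$ mod $8$ and
Hilbert's Theorem 94}, J. Number Theory \textbf{8} (1976), 271--279.

\bibitem{Kly} J. Klys, \emph{Moments of unramified $2$-group extensions of quadratic fields},
arXiv:1710.00793.

\bibitem{Koc} H. Koch, \emph{\"Uber den $2$-Klassenk\"orperturm eines quadratischen
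Zahlk\"orpers I}, J. Reine Angew. Math. \textbf{214/215} (1964), 201--206.

\bibitem{Ko2} H. Koch, \emph{Galois Theory of $p$-Extensions}, Springer, 2002.

\bibitem{Koe} J. K\"onig, \emph{Unramified extensions of quadratic number fields with Galois
group $2.A_n$}, arXiv:2505.10100.

\bibitem{Lem} F. Lemmermeyer, \emph{Unramified quaternion extensions of quadratic number fields},
J. Th\'eor. Nombres Bordeaux \textbf{9} (1997), 51--68; arXiv:1310.6606.

\bibitem{Mor} M. Morishita, \emph{On certain analogies between knots and primes}, J. Reine Angew.
Math. \textbf{550} (2002), 141--167.

\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, \emph{Cohomology of Number Fields}, 2nd ed.,
Springer, 2008.

\bibitem{RR} L. R\'edei, H. Reichardt, \emph{Die Anzahl der durch $4$ teilbaren Invarianten der
Klassengruppe eines beliebigen quadratischen Zahlk\"orpers}, J. Reine Angew. Math. \textbf{170}
(1934), 69--74.

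\bibitem{Ser} J.-P. Serre, \emph{Topics in Galois Theory}, Jones and Bartlett, 1992.

\bibitem{Wil} C. Wilson, \emph{General bilinear forms in the Jacobi symbol over hyperbolic
regions}, arXiv:2208.14909.

\end{thebibliography}

\end{document}
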